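\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{V^{\mathrm{B}}}
\newcommand{\gb}{\gamma^{\mathrm{B}}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
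\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\title[Sharp stability of the Born factorization]{Sharp Lipschitz stability for the Born factorization of the radial Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daud\'e, Maci\`a, Mero\~no and Nicoleau split the radial Calder\'on problem into a linear moment problem, solved by the Born approximation, and a non-linear step, which they showed to be H\"older stable. We prove that the non-linear step satisfies a weighted Lipschitz inequality with constant one. The inequality requires no a priori bound on the potentials, and it is an equality in non-trivial cases. It yields Lipschitz stability in $L^1$ of the whole ball on bounded sets of $L^p$, $p>d/2$. The best Lipschitz constant at a non-negative potential turns out to be the square of its Jost function. For potentials with a critical singularity Lipschitz stability fails, and we determine the exact loss of weight and the optimal H\"older exponent. The proofs rest on an exact Volterra formula for the difference of two potentials, whose kernel is positive term by term.
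\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the setting}
Let $\IB^d$ be the unit ball of $\R^d$, $d\ge2$, and let $V$ be a real potential. The Dirichlet-to-Neumann map $\Lambda_V$ sends the boundary value of a solution of $-\Delta v+Vv=0$ to its normal derivative. The Calder\'on problem \cite{Cal} asks to recover $V$ from $\Lambda_V$. Uniqueness is known in great generality, starting with \cite{SU}, but the recovery is unstable: under a priori smoothness bounds the modulus of continuity is logarithmic \cite{Ale}, and no better \cite{Man}.

For radial $V$, the operator $\Lambda_V$ multiplies the spherical harmonics of degree $k$ by a number $\lambda_k[V]$. The \emph{Born approximation} of $V$, introduced formally in \cite{BCMM}, is the radial function $\ve$ such that
\[
\lambda_k[V]-k=\frac1{|\IS^{d-1}|}\int_{\IB^d}\ve(x)|x|^{2k}\,dx\qquad\text{for all large integers }k .
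\]
Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite{DMMN} proved that $\ve$ exists for every $V$ in the space $\cV_d$ of real radial functions with
\[
\norm{V}_{\cV_d}:=\sup_{j\ge0}\int_{2^{-j-1}<|x|<2^{-j}}|V(x)||x|^{2-d}\,dx<\infty .
\]
They also showed that the restrictions of $V$ and $\ve$ to an annulus $U_b:=\{b<|x|<1\}$ determine each other. The inverse problem thus factors as $\Lambda_V\mapsto\ve\mapsto V$, with a linear first step. Their stability results say that the second step is H\"older continuous. On bounded sets of $L^p(U_b)$, $p>1$, this holds in $L^1(U_b)$, with an exponent that depends on $p$ and is smaller than one \cite[Theorem 3]{DMMN}. In the whole ball, they prove \cite[Theorem 4]{DMMN}
\begin{equation}\label{e:old}
\norm{V_1-V_2}_{L^1(\IB^d)}\le C\Big(\int_{\IB^d}|\ve_1-\ve_2|\,|x|^{M-(d-2)}\,dx\Big)^{\alpha}.
\end{equation}
Here $d/2<p<\infty$, $M>d-1$, $\norm{V_j}_{L^p}<c_{d,p}M$, the integral is assumed small, and their proof gives an exponent $\alpha$ of order $M^{-2}$. The factorization has since been extended to non-zero energies \cite{MMS} and to conductivities \cite{DMMN2,CMMS}. The stability estimates in \cite{MMS,DMMN2} are again of H\"older type.

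In this article we find the optimal form of the estimates of \cite{DMMN}. We work in the class $\cV_\loc$ of real radial functions that are integrable on $U_b$ for every $b>0$. By locality, $\ve$ makes sense for all $V\in\cV_\loc$: on $U_b$ it is the Born approximation of $V\one_{U_b}$. From now on $k$ is a real number, and
\[
\nu:=\frac{d-2}2,\qquad \kappa:=k+\nu\ge0,\qquad \norm{W}_{(k)}:=\int_{\IB^d}|W(x)||x|^{2k}\,dx .
\]
Thus $\norm{\cdot}_{(0)}$ is the norm of $L^1(\IB^d)$, and $M=2\kappa$ in \eqref{e:old}. We denote by $\cK$ the Kato-type class of those $V\in\cV_\loc$ for which
\[
\norm{V}_{\cK}:=\frac1{|\IS^{d-1}|}\int_{\IB^d}|V(x)||x|^{2-d}\,dx<\infty .
\]

\subsection{Stability without a priori bounds}
Given $V\in\cV_\loc$, let $u_k[V]$ be the unique radial solution of
\begin{equation}\label{e:u}
-\Delta u+\frac{k(k+d-2)}{|x|^2}u+|V|u=0\ \text{ in }\IB^d\setminus\{0\},\qquad u|_{\IS^{d-1}}=1,\qquad u=O(|x|^k).
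\end{equation}
It satisfies $0<u_k[V]\le|x|^k$ (Lemma \ref{l:weights}). Our main result is the following.

\begin{main-theorem}[Unconditional stability]\label{t:main}
Let $d\ge2$, $k\ge-\nu$ and $V_1,V_2\in\cV_\loc$. For every $0\le b<1$,
\begin{equation}\label{e:main}
\int_{U_b}|V_1-V_2|\;u_k[V_1]\,u_k[V_2]\,dx\le\int_{U_b}|\ve_1-\ve_2|\,|x|^{2k}\,dx .
\end{equation}
Equality holds if $b=0$, $\kappa>0$, $V_1,V_2\in\cK$ are non-negative, and $\ve_1\ge\ve_2$.

Moreover, if $V_1,V_2\ge0$ and $\ve_1\ge\ve_2$ on $U_b$, then $V_1-V_2\ge\ve_1-\ve_2$ on $U_b$.
\end{main-theorem}

The case of equality does occur: take $V_2=0$ and for $V_1$ one of the positive Bargmann potentials in \cite[Section 3.4]{DMMN}, whose Born approximations are positive.

\subsection{Local and global Lipschitz stability}
Lower bounds for $u_k[V]$ turn \eqref{e:main} into Lipschitz estimates. In an annulus, a bound in $L^1$ on the potentials is enough.

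\begin{main-theorem}[Local stability]\label{t:local}
Let $0<b<1$, $a:=\log(1/b)$ and $N>0$. Let $C_b(N)$ be the best constant in
\[
\norm{V_1-V_2}_{L^1(U_b)}\le C_b(N)\,\norm{\ve_1-\ve_2}_{L^1(U_b)}
\]
among all $V_1,V_2\in\cV_\loc$ with $\norm{V_j\one_{U_b}}_\cK\le N$. Then
\begin{equation}\label{e:local}
b^{d-2}\,\frac{\sinh^2\sqrt{aN}}{aN}\le C_b(N)\le e^{2\sqrt{aN}} .
\end{equation}
For the same potentials and all $1\le r\le\infty$, the $L^r(U_b)$ norms of $V_1-V_2$ and $\ve_1-\ve_2$ are comparable, with constants that depend only on $d,b,N$.
\end{main-theorem}

To state the global result, set
\[
J_k[V]:=\lim_{x\to0}\frac{|x|^k}{u_k[V](x)},\qquad
m_k[V]:=\frac1{|\IS^{d-1}|}\int_{\IB^d}|V(x)||x|^{2-d}\,\frac{1-|x|^{2\kappa}}{2\kappa}\,dx ,
\]
where the last fraction means $\log(1/|x|)$ if $\kappa=0$. The number $J_k[V]$ is a value of the Jost function of $|V|$. For $\kappa>0$, $m_k[V]$ is finite exactly when $V\in\cK$.

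\begin{main-theorem}[Global stability]\label{t:global}
Let $d\ge2$ and $k\ge-\nu$.
\begin{enumerate}[i)]
\item If $m_k[V_j]<\infty$ for $j=1,2$, then $1+m_k[V_j]\le J_k[V_j]\le e^{m_k[V_j]}$ and
\begin{equation}\label{e:global}
\norm{V_1-V_2}_{(k)}\le J_k[V_1]\,J_k[V_2]\,\norm{\ve_1-\ve_2}_{(k)} .
\end{equation}
\item The constant is exact at every non-negative $V\in\cK$: if $\kappa>0$, then
\[
\sup_W\ \lim_{\eps\to0}\frac{\norm{\eps W}_{(k)}}{\norm{(V+\eps W)^{\mathrm B}-\ve}_{(k)}}=J_k[V]^2,
\]
where $W$ ranges over the non-zero real radial functions in $C_c^\infty(\IB^d\setminus\{0\})$.
\item Let $\kappa>\kappa_*\ge0$. Suppose that $\norm{V_j}_\cK\le N$ and that, for $j=1,2$,
\begin{equation}\label{e:hardy}
\int_{\IB^d}\big(|\nabla v|^2+V_j|v|^2\big)\,dx\ge(\nu^2-\kappa_*^2)\int_{\IB^d}\frac{|v|^2}{|x|^2}\,dx
\end{equation}
for all radial $v\in C_c^\infty(\IB^d\setminus\{0\})$. Then $\norm{\ve_1-\ve_2}_{(k)}\le C_{N,\kappa,\kappa_*}\norm{V_1-V_2}_{(k)}$.
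\end{enumerate}
\end{main-theorem}

Condition \eqref{e:hardy} always holds with $\kappa_*=N/2$, and it holds with $\kappa_*=0$ if $V_j\ge0$. So $V\mapsto\ve$ is bi-Lipschitz on any ball of $\cK$ once $k$ is large enough. If $d\ge3$, it is bi-Lipschitz for the unweighted $L^1$ norm on bounded sets of $\cK$ on which $-\Delta+V\ge\delta|x|^{-2}$ for a fixed $\delta>0$. For the classes considered in \eqref{e:old} we obtain the following.

\begin{main-corollary}\label{c:Lp}
Let $d\ge2$, $d/2<p\le\infty$, $N>0$, and let $V_1,V_2$ be real and radial with $\norm{V_j}_{L^p(\IB^d)}\le N$. For every $k\ge-\nu$, and in particular for $k=0$,
\[
\norm{V_1-V_2}_{(k)}\le e^{C_{d,p}N}\,\norm{\ve_1-\ve_2}_{(k)} .
\]
For every $k>0$, with $p'$ the conjugate exponent of $p$,
\begin{equation}\label{e:alpha}
\norm{V_1-V_2}_{L^1(\IB^d)}\le C_{d,p,k,N}\,\norm{\ve_1-\ve_2}_{(k)}^{\alpha},\qquad\alpha=\frac{d}{d+2kp'},
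\end{equation}
and this exponent cannot be increased.
\end{main-corollary}

Compared with \eqref{e:old}, there is no smallness assumption and no relation between the weight and the size of the potentials. The exponent in \eqref{e:alpha} is $1+p'(1+2M)$ times the one produced by the proof in \cite{DMMN}.

\subsection{Critical potentials}
It is natural to hope that Lipschitz stability extends to bounded sets of $\cV_d$. It does not. For small $\delta>0$, the potentials $\delta|x|^{-2}(1-\log|x|)^{-1}\one_{U_b}$ are small in $\cV_d$, and in $L^{d/2}$ if $d\ge3$, uniformly in $b$. On the other hand, their quantity $m_k$ tends to infinity as $b\to0$. By Theorem \ref{t:global} ii), for $\kappa>0$ no Lipschitz estimate in the norm $\norm{\cdot}_{(k)}$ holds on any ball centred at the origin of these spaces.

To describe what remains true, let $\cC(c,D)$, for $c>0$ and $D\ge0$, be the set of $V\in\cV_\loc$ such that
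\[
\frac1{|\IS^{d-1}|}\int_{r<|x|<\rho}|V(x)||x|^{2-d}\,dx\le c^2\log\frac\rho r+D,\qquad 0<r<\rho\le1 .
\]
These sets are bounded in $\cV_d$. The ball of $\cV_d$ of radius $|\IS^{d-1}|c^2\log2$ is contained in $\cC(c,2c^2\log2)$, and it contains all radial potentials with $|V|\le c^2|x|^{-2}$.

\begin{main-theorem}[Critical potentials]\label{t:critical}
Let $\kappa=k+\nu>0$, $\theta:=l+\nu>0$ and $\mu:=\sqrt{\kappa^2+c^2}$.
\begin{enumerate}[i)]
\item If $\theta\ge\mu$, then for all $V_1,V_2\in\cC(c,D)$,
\[
\norm{V_1-V_2}_{(l)}\le e^{1+D/\mu}\,\norm{\ve_1-\ve_2}_{(k)} .
\]
If $\theta<\mu$, this fails with any constant, even for potentials with $|V_j|\le c^2|x|^{-2}$.
\item If $\theta<\mu$, then for all $V_1,V_2\in\cC(c,D)$,
\[
\norm{V_1-V_2}_{(l)}\le C_{d,k,l,c,D}\,\norm{\ve_1-\ve_2}_{(k)}^{\theta/\mu}.
\]
If $D>4\mu$, the exponent $\theta/\mu$ cannot be increased.
\end{enumerate}
\end{main-theorem}

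The right-hand sides are finite for large $k$, by \cite[Theorem 1]{DMMN}. We do not know whether the exponent in ii) is optimal when $D\le4\mu$.

As in \cite{DMMN}, everything is reduced to Simon's $A$-amplitude \cite{Sim,GS} on the half-line. A local Lipschitz bound, with a constant doubly exponential in $a$, can already be obtained by applying Gr\"onwall's lemma to Simon's continuity estimate \cite[Theorem 2.1]{Sim}. The global and sharp statements need a different argument. We use an exact linear formula for the difference of two potentials (Proposition \ref{p:formula}). It is the time-domain version of the classical identity
\[
Q_1-Q_2=-2\frac{d}{dt}\int\varphi_1\varphi_2\,d(\rho_1-\rho_2)
\]
of Gelfand--Levitan theory, in which $\varphi_j$ are the regular solutions and $\rho_j$ the spectral measures; see \cite{GL,FY}. The biorthogonality of products of solutions that we use to prove it goes back to Borg \cite{Borg}; see also \cite{PT}. Termwise majorization was applied to the direct map $Q\mapsto A$ in \cite[Section 10]{GS}. Lipschitz estimates for other spectral and scattering data can be found in \cite{SS,Hry,Hit}. The ingredient that we believe to be new is the termwise positivity of the kernel of the \emph{inverse} formula (Lemma \ref{l:kernel}). Combined with biorthogonality, it gives \eqref{e:main} with no loss.

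\subsection{Structure of the paper}
Section \ref{s:half} contains the reduction to the half-line and the lower bounds for the weights. The exact formula is proved in Section \ref{s:formula}. The stability estimates are derived in Section \ref{s:stab}, together with a consequence for conductivities. Their optimality is shown in Section \ref{s:opt}.

\section{The problem on the half-line}\label{s:half}

\subsection{Weyl solutions and the $A$-amplitude}
We write $L^1_\loc$ for the functions on $\R_+=(0,\infty)$ that are integrable on each $(0,a)$, and $X_\kappa:=L^1(\R_+,e^{-2\kappa t}dt)$. All potentials are real. To $V\in\cV_\loc$ we associate $Q\in L^1_\loc$ by
\begin{equation}\label{e:change}
V(x)=|x|^{-2}Q(-\log|x|).
\end{equation}
Then $U_b$ corresponds to $(0,a)$ with $a=\log(1/b)$, and
\[
\norm{V}_{(k)}=|\IS^{d-1}|\,\norm{Q}_{X_\kappa},\qquad\norm{V}_\cK=\norm{Q}_{L^1}.
\]
The substitution $u(x)=|x|^{-\nu}\psi(-\log|x|)$ turns the equation in \eqref{e:u} into $\psi''=(|Q|+\kappa^2)\psi$. It turns \eqref{e:hardy} into $H_{Q_j}\ge-\kappa_*^2$, where $H_Q=-d^2/dt^2+Q$ with a Dirichlet condition at $0$. The bound $H_Q\ge-\norm{Q}_{L^1}^2/4$ mentioned in the introduction follows from $\norm{\chi}_{L^\infty}^2\le\norm{\chi}_{L^2}\norm{\chi'}_{L^2}$ on $H^1_0(\R_+)$.

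Let $Q\in L^1(\R_+)$ and $\Re z>0$. Iteration of the Volterra equation
\begin{equation}\label{e:jost}
g(t,z)=1+\int_t^\infty\frac{1-e^{-2z(y-t)}}{2z}\,Q(y)g(y,z)\,dy
\end{equation}
gives a function that is holomorphic in $z$ and satisfies
\begin{equation}\label{e:jostbound}
|g(t,z)-1|\le e^{\norm{Q}_{L^1}/|z|}-1 ,
\end{equation}
with $g\to1$ and $\partial_tg\to0$ as $t\to\infty$. The function $e^{-zt}g(t,z)$ solves $f''=(Q+z^2)f$. The Jost function $F(z):=g(0,z)$ vanishes exactly when $-z^2$ is an eigenvalue of $H_Q$. When $F(z)\ne0$, the Weyl solution is $\psi_Q(t,z):=e^{-zt}g(t,z)/F(z)$.

We use two results of Simon \cite[Theorems 1.5 and 2.1]{Sim}. First, there is a function $A=A[Q]\in L^1_\loc$ such that
\begin{equation}\label{e:A}
\psi_Q'(0,\kappa)=-\kappa-\int_0^\infty A(t)e^{-2\kappa t}\,dt,\qquad\kappa>\tfrac12\norm{Q}_{L^1},
\end{equation}
with an absolutely convergent integral. Second, $A$ on $(0,a)$ depends only on $Q$ on $(0,a)$. This defines $A[Q]$ for all $Q\in L^1_\loc$. By \cite[Section 3]{DMMN},
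\begin{equation}\label{e:VB}
\ve(x)=|x|^{-2}A[Q](-\log|x|).
\end{equation}
Let $Q_1,Q_2\in L^1(\R_+)$, $A_j=A[Q_j]$ and $\psi_j=\psi_{Q_j}(\cdot,\kappa)$. Integrating $(\psi_1\psi_2'-\psi_1'\psi_2)'=(Q_2-Q_1)\psi_1\psi_2$ and using \eqref{e:A}, we get for all large $\kappa$
\begin{equation}\label{e:aless}
\int_0^\infty(A_1-A_2)e^{-2\kappa t}\,dt=\int_0^\infty(Q_1-Q_2)\psi_1\psi_2\,dt .
\end{equation}

\subsection{Lower bounds for the weights}
For $\sigma\ge0$ put
\[
\sh_\sigma(z):=\frac{\sinh(\sigma z)}{z},\qquad\sh_\sigma(0):=\sigma .
\]
For $Q\in L^1_\loc$ let $\varphi_Q(t,z)$ be the solution of $\varphi''=(Q+z^2)\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. It is given by the absolutely convergent series
\begin{equation}\label{e:series}
\varphi_Q(t,z)=\sum_{n\ge0}\int_{\Delta_n(t)}\sh_{t-y_1}(z)\prod_{i=1}^n\sh_{y_i-y_{i+1}}(z)\,Q(y_i)\,dy .
\end{equation}
Here $\Delta_n(t)=\{t>y_1>\dots>y_n>0\}$ and $y_{n+1}:=0$, so the term $n=0$ is $\sh_t(z)$. The series for $\varphi_Q'$ is obtained by replacing $\sh_{t-y_1}(z)$ with $\cosh((t-y_1)z)$.

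\begin{lemma}\label{l:weights}
Let $0\le q\in L^1_\loc$ and $\kappa\ge0$. The equation $\psi''=(q+\kappa^2)\psi$ has exactly one solution with $\psi(0)=1$ and $\psi=O(e^{-\kappa t})$. It is positive, $e^{\kappa t}\psi(t)$ is non-increasing, and the following hold.
\begin{enumerate}[i)]
\item Let $\psi^a$ be the solution associated with $q\one_{(0,a)}$. Then on $[0,a]$,
\[
\psi^a\ge\psi,\qquad e^{\kappa t}\psi^a(t)\ge\exp\Big(-\Big(a\int_0^aq\Big)^{1/2}\Big).
\]
\item If $m:=\int_0^\infty\frac{1-e^{-2\kappa t}}{2\kappa}q(t)\,dt<\infty$, then $J:=\lim_{t\to\infty}e^{-\kappa t}/\psi(t)$ lies in $[1+m,e^m]$.
\item If $\int_0^tq\le c^2t+D$ for all $t$, and $\mu=\sqrt{\kappa^2+c^2}>0$, then
\[
\psi(t)\ge\exp\Big(-\mu t-\frac{D+\mu}{2\mu}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_q(\cdot,\kappa)$ and $\sh_t=\sh_t(\kappa)$. By \eqref{e:series}, $\varphi\ge\sh_t\ge t$, which gives uniqueness. Since $(\varphi'\sh-\varphi\sh')'=q\varphi\sh\ge0$, the quotient $\varphi/\sh$ is non-decreasing. Hence
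\begin{equation}\label{e:psi}
\psi(t):=\varphi(t)\int_t^\infty\frac{dy}{\varphi(y)^2}\le\sh_t\int_t^\infty\frac{dy}{\sh_y^2}=e^{-\kappa t},
\end{equation}
and $\psi$ is a positive solution with $\psi(0)=1$. The function $e^{-\kappa t}(\psi'+\kappa\psi)$ has derivative $e^{-\kappa t}q\psi\ge0$. If it were positive at some point, $e^{\kappa t}\psi$ would be unbounded. So $e^{\kappa t}\psi$ is non-increasing. Equivalently, $v:=-\psi'/\psi\ge\kappa$. Note that
\begin{equation}\label{e:ric}
v'=v^2-\kappa^2-q .
\end{equation}

i) Truncating $q$ leaves $\varphi$ unchanged on $[0,a]$ and does not increase it elsewhere. Hence $\psi^a\ge\psi$ on $[0,a]$, by \eqref{e:psi}. Let $w:=-(\psi^a)'/\psi^a-\kappa\ge0$. Then $w(a)=0$, and $w'=w^2+2\kappa w-q$ on $(0,a)$. Integrating gives $\int_0^aw^2\le\int_0^aq$. The claim follows from $e^{\kappa t}\psi^a(t)=\exp(-\int_0^tw)$ and the Cauchy--Schwarz inequality.

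ii) Consider \eqref{e:jost} with $Q=q$ and $z=\kappa$; for $\kappa=0$ the kernel is $y-t$. The kernel is non-negative and is largest at $t=0$. Iteration therefore gives $1\le g\le e^m$, $g(0)\ge1+m$ and $g(\infty)=1$. By uniqueness $\psi=e^{-\kappa t}g/g(0)$, so $J=g(0)$.

iii) Put $I(t):=\int_0^t(v-\mu)$ and $E(t):=\int_0^t(v-\mu)^2$. By \eqref{e:ric} and $v(0)\ge0$,
\[
E+2\mu I+\mu^2t=\int_0^tv^2\le v(t)+\mu^2t+D,
\]
that is, $I'\ge E+(2\mu I-D-\mu)$. Suppose that $2\mu I(t_0)>D+\mu$ for some $t_0$. Then $I$ is increasing on $[t_0,\infty)$ and $I'>E$ there. So $E>0$ and $E'=(I')^2\ge E^2$ for $t>t_0$, and $E$ blows up in finite time. This is impossible. Hence $I\le(D+\mu)/(2\mu)$, and $\psi=e^{-\mu t-I}$ gives the claim.
\end{proof}

If $q\in L^1(\R_+)$ and $\kappa>0$, the solution in the lemma is the Weyl solution $\psi_q(\cdot,\kappa)$, and $J=F(\kappa)\geq 1$.

\section{An exact formula for the difference of two potentials}\label{s:formula}

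\subsection{A positive kernel}
Products of the functions $\sh_\sigma$ are positive superpositions of functions of the same family.

\begin{lemma}\label{l:product}
Let $n\ge1$, $\sigma=(\sigma_0,\dots,\sigma_n)\in\R_+^{n+1}$ and $|\sigma|:=\sum_i\sigma_i$. There is a function $\ell_\sigma(s)$, measurable in $(\sigma,s)$ and vanishing for $s\notin[0,|\sigma|]$, such that for all $z\in\mathbb C$ and $\eta>0$,
\[
\prod_{i=0}^n\sh_{\sigma_i}(z)=\int_0^{|\sigma|}\ell_\sigma(s)\,\sh_s(z)\,ds,\qquad0\le\ell_\sigma(s)\le\tfrac12(2\eta)^{1-n}e^{\eta(|\sigma|-s)} .
\]
\end{lemma}

\begin{proof}
The case $n=1$ is the identity
\[
\sh_{\sigma_0}\sh_{\sigma_1}=\frac12\int_{|\sigma_0-\sigma_1|}^{\sigma_0+\sigma_1}\sh_s\,ds .
\]
The same identity shows that, to add a factor $\sh_{\beta}$, we may take
\[
\ell_{(\sigma,\beta)}(s):=\frac12\int\ell_\sigma(s')\,\one_{\{|s'-\beta|<s<s'+\beta\}}\,ds'\le\frac12\int_{s-\beta}^\infty\ell_\sigma(s')\,ds' .
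\]
The upper bound follows by induction.
\end{proof}

\begin{lemma}\label{l:kernel}
Let $Q_1,Q_2\in L^1_\loc$, $\varphi_j=\varphi_{Q_j}$ and $N(t):=\int_0^t(|Q_1|+|Q_2|)$. There is a kernel $L=L_{Q_1,Q_2}$ on $\{0<\tau<t\}$ such that
\begin{equation}\label{e:transm}
\partial_t(\varphi_1\varphi_2)(t,z)=\sh_{2t}(z)+\int_0^tL(t,\tau)\,\sh_{2\tau}(z)\,d\tau,\qquad z\in\mathbb C .
\end{equation}
The function $L(t,\cdot)$ depends only on the restrictions of $Q_1,Q_2$ to $(0,t)$. For every $\eta>0$,
\begin{equation}\label{e:major}
|L_{Q_1,Q_2}(t,\tau)|\le L_{|Q_1|,|Q_2|}(t,\tau)\le2\eta\big(e^{N(t)/2\eta}-1\big)e^{2\eta(t-\tau)} .
\end{equation}
In particular, $L\ge0$ if $Q_1,Q_2\ge0$. For $h\in L^1(\R_+)$,
\begin{equation}\label{e:cont}
|L_{Q_1+h,Q_2}-L_{Q_1,Q_2}|(t,\tau)\le2\eta\,e^{N(t)/2\eta}\big(e^{\norm h_{L^1}/2\eta}-1\big)e^{2\eta(t-\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
Insert the series \eqref{e:series} in $\varphi_1'\varphi_2+\varphi_1\varphi_2'$, with variables $y\in\Delta_{n_1}(t)$ for $\varphi_1$ and $y'\in\Delta_{n_2}(t)$ for $\varphi_2$. The only factors that can change sign in the expansion in the $\sh_s$ are the two hyperbolic cosines, and they combine:
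\[
\cosh((t-y_1)z)\,\sh_{t-y_1'}(z)+\sh_{t-y_1}(z)\cosh((t-y_1')z)=\sh_{2t-y_1-y_1'}(z).
\]
Hence the term of order $(n_1,n_2)$ is the integral of $\prod_iQ_1(y_i)\prod_iQ_2(y_i')$ against a product of $n_1+n_2+1$ functions $\sh_{\sigma_i}(z)$. The indices are
\[
\sigma=\big(2t-y_1-y_1',\ (y_i-y_{i+1})_{i\le n_1},\ (y_i'-y_{i+1}')_{i\le n_2}\big),\qquad|\sigma|=2t .
\]
The term of order $(0,0)$ is $\sh_{2t}(z)$. By Lemma \ref{l:product}, \eqref{e:transm} holds with
\[
L(t,\tau):=\sum_{n_1+n_2\ge1}\int_{\Delta_{n_1}(t)\times\Delta_{n_2}(t)}2\ell_\sigma(2\tau)\prod_{i=1}^{n_1}Q_1(y_i)\prod_{i=1}^{n_2}Q_2(y_i')\,dy\,dy' ,
\]
provided that this series converges absolutely and uniformly in $\tau$. Now
\[
0\le2\ell_\sigma(2\tau)\le(2\eta)^{1-n_1-n_2}e^{2\eta(t-\tau)},\qquad\int_{\Delta_n(t)}\prod_{i=1}^n|Q_j(y_i)|\,dy=\frac1{n!}\Big(\int_0^t|Q_j|\Big)^n .
\]
Summing gives the convergence and \eqref{e:major}. Summing only the terms that contain at least one factor $h$ gives \eqref{e:cont}.
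\end{proof}

Define
\[
(Sf)(t)=(S_{Q_1,Q_2}f)(t):=f(t)+\int_0^tL(t,\tau)f(\tau)\,d\tau .
\]
This is a Volterra operator with a locally bounded kernel, so it is bijective on $L^1_\loc$. If $Q_1,Q_2\in L^1(\R_+)$ and $0<\eta<\kappa$, then \eqref{e:major} gives
\begin{equation}\label{e:Snorm}
\norm{S-\mathrm{Id}}_{X_\kappa\to X_\kappa}\le\frac{\eta}{\kappa-\eta}\big(e^{N(\infty)/2\eta}-1\big).
\end{equation}
In that case $S$ is bounded on $X_\kappa$ for all $\kappa>0$, and invertible on $X_\kappa$ for large $\kappa$.

\subsection{Biorthogonality and the formula}

\begin{lemma}\label{l:dual}
Let $Q_1,Q_2\in L^1(\R_+)$, and let $\kappa>0$ be a zero of neither of their Jost functions. With $\psi_j=\psi_{Q_j}(\cdot,\kappa)$,
\begin{equation}\label{e:dual}
\psi_1(\tau)\psi_2(\tau)+\int_\tau^\infty L(t,\tau)\,\psi_1(t)\psi_2(t)\,dt=e^{-2\kappa\tau}\qquad\text{for a.e. }\tau>0 .
\end{equation}
Consequently, for every $f\in X_\kappa$,
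\begin{equation}\label{e:dual2}
\int_0^\infty(Sf)\,\psi_1\psi_2\,dt=\int_0^\infty f(t)e^{-2\kappa t}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi>0$ and $\varphi_j=\varphi_{Q_j}(\cdot,i\xi)$. Since $|\sh_\sigma(i\xi)|\le\sigma\le e^{\eta\sigma}/\eta$, the series \eqref{e:series} shows that $\varphi_j$ and $\varphi_j'$ are $O(e^{\eta t})$ for every $\eta>0$. The functions $\psi_j$ and $\psi_j'$ are $O(e^{-\kappa t})$. The Wronskians $W_j:=\varphi_j'\psi_j-\varphi_j\psi_j'$ therefore tend to zero at infinity. They satisfy $W_j(0)=1$ and $W_j'=-(\kappa^2+\xi^2)\varphi_j\psi_j$. Hence
\[
(W_1W_2)'=-(\kappa^2+\xi^2)\big[\psi_1\psi_2(\varphi_1\varphi_2)'-\varphi_1\varphi_2(\psi_1\psi_2)'\big].
\]
Integrating over $\R_+$, and integrating the last term by parts, we find
\[
\int_0^\infty\psi_1\psi_2\,(\varphi_1\varphi_2)'\,dt=\frac1{2(\kappa^2+\xi^2)}=\int_0^\infty e^{-2\kappa\tau}\,\frac{\sin2\xi\tau}{\xi}\,d\tau .
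\]
Now insert \eqref{e:transm} on the left. By \eqref{e:major} with $\eta<\kappa$, Fubini's theorem applies, and the left side of \eqref{e:dual} is $O(e^{-2\kappa\tau})$. We conclude that the two sides of \eqref{e:dual} are integrable functions with the same sine transform, so they coincide. Another application of Fubini's theorem gives \eqref{e:dual2}.
\end{proof}

\begin{proposition}\label{p:formula}
For all $Q_1,Q_2\in L^1_\loc$,
\begin{equation}\label{e:formula}
Q_1-Q_2=S_{Q_1,Q_2}\big(A[Q_1]-A[Q_2]\big).
\end{equation}
\end{proposition}

\begin{proof}
On $(0,a)$ both sides depend only on the potentials on $(0,a)$, so we may assume that $Q_j\in L^1(\R_+)$. By \eqref{e:Snorm}, $Q_1-Q_2=Sf$ for some $f\in X_{\kappa_0}$, if $\kappa_0$ is large. For all large $\kappa$ the Jost functions do not vanish, by \eqref{e:jostbound}. Then \eqref{e:dual2} and \eqref{e:aless} give
\[
\int_0^\infty fe^{-2\kappa t}\,dt=\int_0^\infty(Q_1-Q_2)\psi_1\psi_2\,dt=\int_0^\infty\big(A[Q_1]-A[Q_2]\big)e^{-2\kappa t}\,dt .
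\]
The Laplace transform is injective, so $f=A[Q_1]-A[Q_2]$.
\end{proof}

\subsection{Inversion below the spectrum}

\begin{proposition}\label{p:inverse}
Let $\kappa>\kappa_*\ge0$. Suppose that $\norm{Q_j}_{L^1}\le N$ and $H_{Q_j}\ge-\kappa_*^2$ for $j=1,2$. Then $S$ is invertible on $X_\kappa$, and the norm of its inverse is bounded in terms of $N,\kappa,\kappa_*$.
\end{proposition}

\begin{proof}
Fix $\kappa_*<\kappa_1<\kappa_2<\kappa$. All constants below depend only on $N$ and these numbers. In the half-plane $\Re z>\kappa_1$ the Jost functions $F_j$ have no zeros, and $|F_j|\le K:=e^{N/\kappa_1}$ by \eqref{e:jostbound}. The same bound gives $R>\kappa_2$ such that $|F_j(z)|\ge1/2$ for $|z|\ge R$. The function $\log(K/|F_j|)$ is harmonic and non-negative, and it is at most $\log2K$ at $z=R$. By Harnack's inequality it is bounded by a constant on $\{\Re z\ge\kappa_2,\ |z|\le R\}$. Thus $1/|F_j|\le C$ for $\Re z\ge\kappa_2$. Together with \eqref{e:jostbound}, this gives
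\[
\big|e^{2zt}\psi_{Q_1}(t,z)\psi_{Q_2}(t,z)-1\big|\le\frac C{|z|},\qquad t\ge0,\quad\Re z\ge\kappa_2 .
\]
The function inside the absolute value thus belongs to the Hardy space $H^2$ of this half-plane. By dominated convergence it depends continuously on $t$ in that space. By the Paley--Wiener theorem it equals $\int_0^\infty\beta(t,y)e^{-2zy}\,dy$, where $\beta$ is measurable and $\int_0^\infty|\beta(t,y)|^2e^{-4\kappa_2y}\,dy\le C$. The Cauchy--Schwarz inequality gives $\norm{\beta(t,\cdot)}_{X_\kappa}\le C$ for all $t$.

Let $h\in X_\kappa$ and $f:=S^{-1}h$. By \eqref{e:Snorm}, $f\in X_z$ for large real $z$. For such $z$, \eqref{e:dual2} reads
\[
\int_0^\infty fe^{-2zt}\,dt=\int_0^\infty h(t)e^{-2zt}\Big(1+\int_0^\infty\beta(t,y)e^{-2zy}\,dy\Big)dt .
\]
Hence $f(\tau)=h(\tau)+\int_0^\tau h(t)\beta(t,\tau-t)\,dt$, and $\norm f_{X_\kappa}\le(1+C)\norm h_{X_\kappa}$.
\end{proof}

\section{Lipschitz stability}\label{s:stab}

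\subsection{Estimates for the $A$-amplitude}

\begin{theorem}\label{t:half}
Let $Q_1,Q_2\in L^1_\loc$, $A_j=A[Q_j]$, $\kappa\ge0$ and $0<a<\infty$. Let $\psi_j$ and $\psi_j^a$ be the solutions given by Lemma \ref{l:weights} for $q=|Q_j|$. Then
\begin{equation}\label{e:half}
\int_0^a|Q_1-Q_2|\,\psi_1\psi_2\,dt\le\int_0^a|Q_1-Q_2|\,\psi_1^a\psi_2^a\,dt\le\int_0^a|A_1-A_2|\,e^{-2\kappa t}\,dt .
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{l:weights} i). In the second we may replace $Q_j$ with $Q_j\one_{(0,a)}$, by locality. Let $S^+:=S_{|Q_1|,|Q_2|}$ and $f:=|A_1-A_2|\one_{(0,a)}$. By \eqref{e:formula} and \eqref{e:major}, $|Q_1-Q_2|\le S^+f$ on $(0,a)$, and $S^+f\ge0$ everywhere. If $\kappa>0$, then \eqref{e:dual2} for the pair $|Q_1|,|Q_2|$ yields
\[
\int_0^a|Q_1-Q_2|\,\psi_1^a\psi_2^a\,dt\le\int_0^\infty(S^+f)\,\psi_1^a\psi_2^a\,dt=\int_0^\infty fe^{-2\kappa t}\,dt .
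\]
The function $\psi_j^a$ is the solution with Cauchy data $(1,-\kappa)$ at $t=a$, divided by its value at $0$, which is positive. It therefore depends continuously on $\kappa\ge0$, uniformly on $[0,a]$. The case $\kappa=0$ follows by letting $\kappa\to0$.
\end{proof}

\subsection{Estimates for the Born approximation}
Throughout, $Q_j$ and $A_j$ correspond to $V_j$ and $\ve_j$ by \eqref{e:change} and \eqref{e:VB}.

\begin{proof}[Proof of Theorem \ref{t:main}]
We have $u_k[V_j](x)=|x|^{-\nu}\psi_j(-\log|x|)$. So for $b>0$, \eqref{e:main} is \eqref{e:half} multiplied by $|\IS^{d-1}|$. The case $b=0$ follows by monotone convergence.

If $Q_1,Q_2\ge0$ and $A_1\ge A_2$ on $(0,a)$, then $L(t,\tau)\ge0$ for $t<a$. Formula \eqref{e:formula} then gives $Q_1-Q_2\ge A_1-A_2\ge0$ on $(0,a)$, which is the last assertion. Suppose in addition that $a=\infty$, $Q_j\in L^1(\R_+)$ and $\kappa>0$. Multiply \eqref{e:dual} by $A_1-A_2$ and integrate. By Tonelli's theorem and \eqref{e:formula}, we obtain equality in \eqref{e:main}.
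\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}, except the lower bound]
Apply the second inequality in \eqref{e:half} with $\kappa=\nu$. By Lemma \ref{l:weights} i), $\psi_1^a\psi_2^a\ge e^{-2\sqrt{aN}}e^{-2\nu t}$ on $[0,a]$. This is the upper bound in \eqref{e:local}.

By \eqref{e:major}, $|L|\le C$ on $\{0<\tau<t<a\}$, with $C$ depending only on $a$ and $N$. By the Neumann series, the kernel of $S^{-1}-\mathrm{Id}$ is bounded there by $Ce^{Ca}$. So $S$ and $S^{-1}$ are bounded on every $L^r(0,a)$, and the last assertion follows from \eqref{e:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global} i) and iii)]
By Lemma \ref{l:weights}, $u_k[V_j]\ge|x|^k/J_k[V_j]$, and $J_k[V_j]$ obeys the stated bounds. So \eqref{e:global} follows from \eqref{e:main}. Part iii) follows from \eqref{e:formula} and Proposition \ref{p:inverse}.
\end{proof}

\begin{proof}[Proof of the estimates in Corollary \ref{c:Lp}]
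Since $p>d/2$, the function $|x|^{2-d}\log|x|$ belongs to $L^{p'}(\IB^d)$. Hence $m_k[V_j]\le m_{-\nu}[V_j]\le C_{d,p}N$, and the first estimate follows from \eqref{e:global}. For the second we interpolate as in \cite[Section 5.2]{DMMN}. For every $\rho>0$, splitting the ball at $|x|=\rho$ gives
\[
\norm{V_1-V_2}_{L^1(\IB^d)}\le CN\rho^{d/p'}+\rho^{-2k}\norm{V_1-V_2}_{(k)} .
\]
Minimizing in $\rho$ and using the first estimate gives \eqref{e:alpha}.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{t:critical}]
The condition $V\in\cC(c,D)$ means that $\int_I|Q|\le c^2|I|+D$ for every bounded interval $I\subset\R_+$. By \eqref{e:half} and Lemma \ref{l:weights} iii),
\[
\delta:=\norm{Q_1-Q_2}_{X_\mu}\le e^{1+D/\mu}\norm{A_1-A_2}_{X_\kappa},
\]
which proves the estimate in i). If $0<\theta<\mu$ and $T\ge0$, we split $\R_+$ at $T$ and cut $(T,\infty)$ into unit intervals to get
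\[
\norm{Q_1-Q_2}_{X_\theta}\le e^{2(\mu-\theta)T}\delta+Ce^{-2\theta T}.
\]
If $0<\delta<1$, choose $T$ with $e^{-2\mu T}=\delta$. If $\delta\ge1$, use that $\norm{Q_1-Q_2}_{X_\theta}\le C$. In both cases $\norm{Q_1-Q_2}_{X_\theta}\le C\delta^{\theta/\mu}$.
\end{proof}

\begin{remark}[Conductivities]
Let $\gamma_1,\gamma_2$ be radial conductivities with $K^{-1}\le\gamma_j\le K$ and $\norm{\gamma_j}_{W^{2,p}(\IB^d)}\le N$, $p>d/2$, and let $V_j=\Delta\sqrt{\gamma_j}/\sqrt{\gamma_j}$. By \cite[Theorem 1 and its proof]{DMMN2}, the Born approximation $\gb_j$ has the same Cauchy data as $\gamma_j$ on $\IS^{d-1}$, and $\Delta\gb_j=2\gamma_j|_{\IS^{d-1}}\ve_j$. For $0<b<1$, Theorem \ref{t:local} gives
\[
\norm{\gamma_1-\gamma_2}_{W^{2,1}(U_b)}\le C\,\norm{\gb_1-\gb_2}_{W^{2,1}(U_b)},
\]
which replaces the exponent $(p-1)/(2p-1)$ of \cite[Theorem 3 i)]{DMMN2} by $1$.

Indeed, the radial functions in $W^{2,1}(U_b)$ form an algebra embedded in $C^1(\overline{U_b})$. So the norm on the right controls the difference of the Cauchy data. The $V_j$ are bounded in $L^1(U_b)$, and so are the $\ve_j$, by Theorem \ref{t:local}. Hence the same norm controls $\norm{\ve_1-\ve_2}_{L^1(U_b)}$, and therefore $\norm{V_1-V_2}_{L^1(U_b)}$. Gr\"onwall's lemma for the radial equations $\Delta\sqrt{\gamma_j}=V_j\sqrt{\gamma_j}$ then bounds $\sqrt{\gamma_1}-\sqrt{\gamma_2}$ in $W^{2,1}(U_b)$. It remains to multiply by $\sqrt{\gamma_1}+\sqrt{\gamma_2}$.
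\end{remark}

\section{Optimality}\label{s:opt}

\subsection{Small perturbations of a non-negative potential}

\begin{lemma}\label{l:lin}
Let $0\le Q\in L^1(\R_+)$, $\kappa>0$ and $S_0:=S_{Q,Q}$. Then $S_0$ is invertible on $X_\kappa$, and for every real $h\in C_c^\infty(\R_+)$,
\begin{equation}\label{e:lin}
\eps^{-1}\big(A[Q+\eps h]-A[Q]\big)\longrightarrow S_0^{-1}h\quad\text{in }X_\kappa,\text{ as }\eps\to0 .
\end{equation}
Let $\omega_1,\omega_2$ be non-negative weights bounded by a multiple of $e^{-2\kappa t}$. Suppose that there is a constant $C$ such that, for each $h$ and all sufficiently small $\eps$,
\[
\int_0^\infty|\eps h|\,\omega_1\,dt\le C\int_0^\infty\big|A[Q+\eps h]-A[Q]\big|\,\omega_2\,dt .
\]
Then $\int_0^\infty|S_0f|\,\omega_1\,dt\le C\int_0^\infty|f|\,\omega_2\,dt$ for every real $f\in X_\kappa$.
\end{lemma}

\begin{proof}
Since $H_Q\ge0$, the operator $S_0$ is invertible by Proposition \ref{p:inverse}. By \eqref{e:cont} with $\eta<\kappa$, $S_\eps:=S_{Q+\eps h,Q}$ tends to $S_0$ in the operator norm on $X_\kappa$. So $S_\eps$ is invertible on $X_\kappa$ for small $\eps$, and $S_\eps^{-1}\to S_0^{-1}$. By \eqref{e:formula} and the injectivity of $S_\eps$ on $L^1_\loc$, the quotient in \eqref{e:lin} equals $S_\eps^{-1}h$. This proves \eqref{e:lin}.

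Letting $\eps\to0$ in the hypothesis gives $\int|h|\omega_1\le C\int|S_0^{-1}h|\omega_2$. By density this holds for all real $h\in X_\kappa$, and we take $h=S_0f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global} ii)]
By \eqref{e:lin} and density, the supremum equals the norm of $S_0$ on $X_\kappa$. Let $\psi=\psi_Q(\cdot,\kappa)$ and $J=J_k[V]$, so that $e^{-\kappa t}/\psi(t)$ increases to $J$. Since $|S_0f|\le S_0|f|$, \eqref{e:dual2} gives $\norm{S_0}\le J^2$. Conversely, let $f\ge0$ be supported in $[T,\infty)$. Then $S_0f$ has the same two properties, and by \eqref{e:dual2},
\[
\norm{S_0f}_{X_\kappa}\ge\frac{e^{-2\kappa T}}{\psi(T)^2}\int_0^\infty(S_0f)\,\psi^2\,dt=\frac{e^{-2\kappa T}}{\psi(T)^2}\,\norm f_{X_\kappa}.
\]
Letting $T\to\infty$ gives $\norm{S_0}\ge J^2$.
\end{proof}

In the next two proofs $Q=c_1^2\one_{(0,T)}$ with $c_1>0$. For $z\ge0$ and $\zeta:=\sqrt{z^2+c_1^2}$ we have $\varphi_Q(t,z)=\sh_t(\zeta)$ on $(0,T)$. So \eqref{e:transm} says that
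\begin{equation}\label{e:test}
f(t)=\sh_{2t}(z)\quad\Longrightarrow\quad(S_0f)(t)=\sh_{2t}(\zeta)\ \text{ for }0<t<T .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:local}]
Take $T=a$ and $c_1^2a<N$, so that $Q+\eps h$ is admissible for small $\eps$. Apply Lemma \ref{l:lin} with $\kappa=1$, $\omega_1=\omega_2=e^{-2\nu t}\one_{(0,a)}$ and $f(t)=2t$. By \eqref{e:test} with $z=0$,
\[
b^{d-2}\,\frac{\sinh^2(c_1a)}{c_1^2}\le\int_0^a\sh_{2t}(c_1)e^{-2\nu t}\,dt\le C_b(N)\,a^2 .
\]
Now let $c_1^2a\to N$.
\end{proof}

\begin{proof}[Proof of the negative statement in Theorem \ref{t:critical} i)]
Since $\theta<\mu$, we can choose $0<z<\kappa$ and $0<c_1<c$ with $\zeta>\theta$. For small $\eps$ we have $|Q+\eps h|\le c^2$, which means that the corresponding potential is bounded by $c^2|x|^{-2}$. Suppose that the estimate holds with a constant $C$. Then Lemma \ref{l:lin}, with $\omega_1=e^{-2\theta t}\one_{(0,T)}$ and $\omega_2=e^{-2\kappa t}$, and \eqref{e:test} give
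\[
\int_0^T\sh_{2t}(\zeta)e^{-2\theta t}\,dt\le C\int_0^\infty\sh_{2t}(z)e^{-2\kappa t}\,dt=\frac{C}{2(\kappa^2-z^2)} .
\]
The left side is unbounded as $T\to\infty$, a contradiction.
\end{proof}

\subsection{Optimality of the H\"older exponents}

\begin{proof}[End of the proof of Corollary \ref{c:Lp}]
Take $V_2=0$ and $V_1=\delta\rho^{-d/p}\one_{\{|x|<\rho\}}$, where $0<\rho<1$ and $\delta>0$ is fixed so that $\norm{V_1}_{L^p}=N$. These potentials are non-negative and bounded in $\cK$. Theorem \ref{t:global} iii) gives $\norm{\ve_1}_{(k)}\le C\norm{V_1}_{(k)}\le C'\rho^{d/p'+2k}$, while $\norm{V_1}_{L^1}$ is a constant multiple of $\rho^{d/p'}$. Letting $\rho\to0$ shows that any admissible exponent is at most $d/(d+2kp')$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:critical} ii)]
We use the classical insertion of an eigenvalue \cite{GL}. Fix $0<z<\kappa$, and let $\zeta:=\sqrt{z^2+c^2}<\mu$ and $\varphi(t):=\sh_t(\zeta)$. For $\eps>0$ set
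\[
\Theta(t):=1+\eps\int_0^t\varphi^2,\qquad P:=\frac{\Theta'}{\Theta}=\frac{\eps\varphi^2}{\Theta},\qquad Q_1:=c^2-2P',\qquad Q_2:=c^2 .
\]
Then
\begin{equation}\label{e:P}
P'=P\big(2\zeta\coth\zeta t-P\big),\qquad P(0)=0,\qquad P(\infty)=2\zeta .
\end{equation}

\emph{The amplitudes.} The function $\widetilde\varphi:=\varphi/\Theta$ has logarithmic derivative $\zeta\coth\zeta t-P$. By \eqref{e:P}, $\widetilde\varphi''/\widetilde\varphi=\zeta^2-2P'=Q_1+z^2$. Hence $\varphi_{Q_1}(\cdot,z)=\widetilde\varphi$ and $\varphi_{Q_2}(\cdot,z)=\varphi$. By \eqref{e:transm}, $S_{Q_1,Q_2}$ maps $\sh_{2t}(z)$ to $(\varphi^2/\Theta)'=P'/\eps$. Comparing with \eqref{e:formula}, and using the injectivity of $S_{Q_1,Q_2}$, we obtain
\[
A_1(t)-A_2(t)=-2\eps\,\sh_{2t}(z),\qquad\norm{A_1-A_2}_{X_\kappa}=\frac{\eps}{\kappa^2-z^2}.
\]

\emph{The potentials are admissible.} At a zero of $2\zeta\coth\zeta t-P$ we have $P'=0$, so this function has a negative derivative there. It therefore has at most one zero $t_*$. If there is none, $P$ increases to $2\zeta$. Otherwise $P$ increases up to $t_*$ and decreases afterwards, and $P(t_*)=2\zeta\coth\zeta t_*>2\zeta$. Since $P\le\eps\varphi^2$, necessarily $t_*\to\infty$ as $\eps\to0$. In either case $\sup P\to2\zeta$, and
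\[
\norm{Q_1-Q_2}_{L^1}=2\big(2\sup P-2\zeta\big)\longrightarrow4\zeta<D .
\]
So both potentials correspond to elements of $\cC(c,D)$ when $\eps$ is small.

\emph{Conclusion.} Define $T$ by $\Theta(T)=2$. As $\eps\to0$, $\eps e^{2\zeta T}$ tends to a positive limit, and $P(T)=\varphi(T)^2/(2\int_0^T\varphi^2)\to\zeta$. Hence, for some $c_0>0$ and all small $\eps$,
\[
\norm{Q_1-Q_2}_{X_\theta}\ge2e^{-2\theta T}P(T)\ge c_0\,\eps^{\theta/\zeta}.
\]
An estimate with exponent $\alpha$ therefore forces $\alpha\le\theta/\zeta$. Letting $z\to\kappa$ gives $\alpha\le\theta/\mu$.
\end{proof}

\end{document}
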